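# Tight Bounds for Verifying and Extending Classical Shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical shadow is a short record that predicts many expectation values of a quantum state. Karaiskos, Raza, Rudolph, Koh and Gharibian recently studied two questions about such records: (1) How hard is it to check that the predictions come from a genuine state? (2) How hard is it to extend $2$-local predictions to $3$-local ones? For (1), they proved $\mathsf{qc}\text{-}\Sigma_2\subseteq\mathsf{P}^{\mathsf{PP}}$ and asked whether validity for all Pauli strings is $\mathsf{qc}\text{-}\Sigma_2$-complete. We prove $\mathsf{qc}\text{-}\Sigma_2\subseteq\mathsf{ZPP}^{\mathsf{QMA}}$, a quantum analogue of Cai's theorem. This gives completeness under zero-error Turing reductions. We also show that the all-Pauli problem with promise gap $\Omega(1/\log n)$ lies in $\mathsf{QMA}^{\mathsf{NP}}$. For (2), they proved that an efficient extension algorithm implies $\mathsf{QCMA}\subseteq\mathsf{BPP}$, even when the two-qubit marginals determine the state uniquely. We prove that such an algorithm exists if and only if $\mathsf{BPP}=\mathsf{PSPACE}$.

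## 1 Introduction

Classical shadows [HKP20] turn a few copies of an $n$-qubit state $\rho$ into classical data $S$, from which a recovery algorithm estimates $\operatorname{Tr}(O_i\rho)$ for a family of observables $O_i$. The family can be exponentially large, as in the protocol of King, Gosset, Kothari and Babbush [KGKB25] for all $4^n$ Pauli strings. Following Karaiskos, Raza, Rudolph, Koh and Gharibian [KRRKG26], we consider two tasks for someone who holds only $S$.

**Task 1: Checking shadow validity.** Classical shadow validity ($\mathsf{CSV}$) asks whether one state matches all the predictions. Karaiskos, Rudolph, Meyer, Eisert and Gharibian [KRMEG25] proved it $\mathsf{QMA}$-complete for polynomially many observables. For exponentially many they proved it complete for $\mathsf{qc}\text{-}\Sigma_2$, the class with an existential quantum proof and a universal classical challenge.

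The complement of this class is the refereed-game class $\mathsf{CQRG}(1)$, which Ghosh and Watrous [GW20] placed in $\exists\cdot\mathsf{PP}$. The bound was improved to $\mathsf P^{\mathsf{PP}}$ in [KRRKG26]. That paper also proved the all-Pauli case, $\mathsf{AllPauliObsCon}$, hard for $\mathsf{QMA}$ and for $\mathsf{coNP}$. Its first open question asks whether this case is $\mathsf{qc}\text{-}\Sigma_2$-complete or has a better upper bound than the general problem.

**Task 2: Extending shadows.** Suppose $S$ lists all two-qubit marginals of $\rho$, and no other state has these marginals. The task is to estimate a requested three-qubit marginal. By [KRRKG26], a randomized polynomial-time algorithm with trace-norm error $1/20$ would imply $\mathsf{QCMA}\subseteq\mathsf{BPP}$.

### 1.1 Our results

**1. Exponentially many observables reduce to polynomially many.**

**Theorem 1.1** (informal; see Theorem 3.1 and Corollary 3.6). *We have $\mathsf{qc}\text{-}\Sigma_2\subseteq\mathsf{ZPP}^{\mathsf{QMA}}$. Hence $\mathsf{AllPauliObsCon}$ is $\mathsf{qc}\text{-}\Sigma_2$-complete under zero-error randomized Turing reductions.*

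This replaces the $\mathsf{PP}$ oracle of [KRRKG26] by a $\mathsf{QMA}$ oracle. The oracle is optimal up to these reductions, since $\mathsf{QMA}\subseteq\mathsf{qc}\text{-}\Sigma_2$. For comparison, relative to a random oracle $\mathsf{PP}$ is not contained in any constant-height tower of $\mathsf{QMA}$ oracles [AIK22]. Our algorithm is randomized, so it does not formally imply the deterministic $\mathsf P^{\mathsf{PP}}$ bound.

**2. Pauli shadows with a large gap.** General $\mathsf{CSV}$ is complete under *many-one* reductions already at constant gap [KRMEG25]. For Pauli strings there is an obstacle to such a result.

**Theorem 1.2** (informal; see Theorem 4.1). *With gap $\Omega(1/\log n)$, $\mathsf{AllPauliObsCon}$ has a $\mathsf{QMA}$ verifier that makes one final classical query to $\mathsf{NP}$.*

Many-one completeness in this regime would therefore imply $\mathsf{coQCMA}\subseteq\mathsf{QMA}^{\mathsf{NP}}$.

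**3. Faking shadows is $\mathsf{PSPACE}$-complete.**

**Theorem 1.3** (informal; see Theorem 5.1). *For every fixed trace-norm error $0<\varepsilon<1$, Task 2 is $\mathsf{PSPACE}$-hard and solvable in polynomial space. It has a randomized polynomial-time algorithm if and only if $\mathsf{BPP}=\mathsf{PSPACE}$, and a quantum one if and only if $\mathsf{BQP}=\mathsf{PSPACE}$.*

This strengthens the conclusion of [KRRKG26] from $\mathsf{QCMA}$ to $\mathsf{PSPACE}$ and tolerates a larger error. The error range is optimal, because the zero matrix has error $1$. As in [KRRKG26], the marginals are given exactly, and our proof relies on this (Remark 5.5).

### 1.2 Techniques

**The $\mathsf{QMA}$ simulation: isolate a state by tossing coins.** We repeatedly sample challenges, find a state that passes the sample, and increase the weight of the challenges it fails. This is Clarkson's reweighting scheme [Cla95]. Related algorithms with an $\mathsf{NP}$ oracle give $\mathsf S_2^p\subseteq\mathsf{ZPP}^{\mathsf{NP}}$ and solve succinct games [Cai07, FIKU08].

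The quantum difficulty is that the oracle cannot print its witness, so successive answers may refer to different states. Aaronson and Drucker [AD14] showed nonconstructively that a few constraints can fix the behavior of some state on all challenges. We make this step algorithmic. The oracle finds a challenge on which two surviving states disagree, and a coin decides which side to keep. Each toss halves, in expectation, the surviving part of a cover of size $2^{\mathrm{poly}(n)}$.

**Large gaps: group the large expectations.** As in [KGKB25], Bell measurements certify the small expectations, and the large ones are measured in commuting groups. Their coloring uses $n^{O(1/\varepsilon^2)}$ groups for expectations of magnitude at least $\varepsilon$. A variational argument reduces this to $O(ne^{1/\varepsilon}/\varepsilon)$.

**Faking shadows: carry a sign around a long cycle.** We encode an exponentially long reversible computation in the signs of a superposition over a cycle of bit strings. Pair marginals compare only nearby points of the cycle. They are therefore easy to compute, yet they determine all relative signs. Two distant points at Hamming distance three reveal the answer.

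Imposing two-local constraints in stages follows [KKR06, KR25]. That exponential precision can raise $\mathsf{QMA}$ to $\mathsf{PSPACE}$ is due to Fefferman and Lin [FL18]. Here we must also produce exact, uniquely completable marginals without knowing the answer.

### 1.3 Open questions

Many-one completeness of $\mathsf{AllPauliObsCon}$ at inverse-polynomial gap remains open. A $\mathrm{poly}(n,1/\varepsilon)$ bound in Lemma 4.2 would extend Theorem 1.2 to that regime. (The stronger conjecture that the fractional chromatic number is $O(\varepsilon^{-2})$ is false [SLH26].) We also do not know whether Theorem 1.1 holds when both proofs are quantum.

## 2 Preliminaries

**Notation.** We write $\|\cdot\|_1$ for the trace norm, $\|f\|_\infty$ for the supremum norm of a function, and $\rho_B$ for the marginal of $\rho$ on $B$. Logarithms written $\log$ are binary. We write $\mathrm{GHZ}_\pm$ for the projector onto $(|000\rangle\pm|111\rangle)/\sqrt2$.

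### 2.1 Consistency problems

**Definition 2.1** ($\mathsf{AllPauliObsCon}$ [KRRKG26]). An instance is a $\mathrm{poly}(n)$-size classical circuit computing a target $y_P\in[-1,1]$ for each $n$-qubit Pauli string $P$, together with rationals $0\le\alpha<\beta\le2$ whose gap $\beta-\alpha$ is at least $1/\mathrm{poly}(n)$.

- **Yes:** some state $\rho$ has $|\operatorname{Tr}(P\rho)-y_P|\le\alpha$ for all $P$.
- **No:** every state $\rho$ has $|\operatorname{Tr}(P\rho)-y_P|\ge\beta$ for some $P$.

The problem $\mathsf{CSV}$ allows any succinctly described, efficiently measurable observables of norm at most one in place of the Pauli strings. We use that $\mathsf{CSV}\in\mathsf{qc}\text{-}\Sigma_2$ [KRMEG25] and that $\mathsf{AllPauliObsCon}$ is $\mathsf{QMA}$-hard under many-one reductions [KRRKG26].

**Definition 2.2** ($\mathsf{Extend}_\varepsilon$). The input is a triple of qubits $B$ and a list $D=(\rho_{\{i,j\}})_{i<j}$ of matrices with rational real and imaginary parts. It is promised that exactly one density operator $\rho$, the *completion*, has these marginals. The task is to output a matrix $M$ with $\|M-\rho_B\|_1\le\varepsilon$.

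### 2.2 Complexity classes

**Definition 2.3** ($\mathsf{qc}\text{-}\Sigma_2$). A promise problem is in $\mathsf{qc}\text{-}\Sigma_2$ if some polynomial-time quantum verifier, given a mixed state $\rho$ and a string $y$, behaves as follows.

- **Completeness:** on a YES instance, some $\rho$ is accepted with probability at least $2/3$ for every $y$.
- **Soundness:** on a NO instance, every $\rho$ is accepted with probability at most $1/3$ for some $y$.

A $\mathsf{QMA}$ oracle solves a promise problem. Our algorithms work however it answers queries outside the promise, even if its answers depend on the execution so far. A *zero-error* algorithm never gives a wrong answer and outputs "?" with probability at most $1/2$.

**Fact 2.4** (Aharonov and Regev [AR03]). *The following problem is in $\mathsf{QMA}$. Given polynomially many two-outcome quantum circuits, an interval for each, and a tolerance $\kappa\ge1/\mathrm{poly}$, decide whether some state has every acceptance probability in its interval, or every state misses some interval by more than $\kappa$.*

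## 3 Complexity of Shadow Validity with Exponentially Many Observables

**Theorem 3.1.** *Every problem in $\mathsf{qc}\text{-}\Sigma_2$ has a randomized polynomial-time algorithm with a $\mathsf{QMA}$ oracle that never rejects a YES instance, never accepts a NO instance, and on every input outputs "?" with probability at most $1/50$.*

Fix an input. Suppose the verifier takes $q\ge1$ proof qubits and a challenge $y\in\{0,1\}^m$, where $m\ge1$. Its acceptance probability is
$$f_\rho(y):=\operatorname{Tr}(A_y\rho),\qquad 0\preceq A_y\preceq I.$$

A *list* $C$ consists of polynomially many constraints $(y,J)$, where $J$ is a closed interval with rational endpoints. Let $K(C)$ be the set of states with $f_\rho(y)\in J$ for all $(y,J)\in C$. Let $C+s$ be the list with every interval widened by $s$ on both sides.

### 3.1 Covering and searching

The first lemma is known in several forms [AD14, ACHKN18]. We include the standard multiplicative-weights proof.

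**Lemma 3.2** (Cover). *For $0<\varepsilon\le1$, put $d(\varepsilon):=3q(m+2)/\varepsilon^2$. There is a set $\mathcal F_\varepsilon$ of at most $2^{d(\varepsilon)}$ functions such that every $f_\rho$ is within $\varepsilon$ of one of them in supremum norm.*

*Proof.* Fix $\rho$. Set $H_0=0$ and $\sigma_j=e^{H_j}/\operatorname{Tr}e^{H_j}$. While $\|f_\rho-f_{\sigma_j}\|_\infty>\varepsilon$, choose $E\in\{\pm A_y\}_y$ with $\operatorname{Tr}(E(\rho-\sigma_j))>\varepsilon$, and set $H_{j+1}=H_j+\varepsilon E/2$.

The potential $\Phi_j=\ln\operatorname{Tr}e^{H_j}-\operatorname{Tr}(H_j\rho)$ is nonnegative and starts at $q\ln2$. The Golden–Thompson inequality and $e^{\varepsilon E/2}\preceq I+\varepsilon E/2+\varepsilon^2I/4$ give
$$\Phi_{j+1}-\Phi_j\le\frac\varepsilon2\operatorname{Tr}(E(\sigma_j-\rho))+\frac{\varepsilon^2}4<-\frac{\varepsilon^2}4.$$
So there are at most $3q/\varepsilon^2$ steps. Each step has at most $2^{m+2}$ possibilities, including stopping. Let $\mathcal F_\varepsilon$ consist of all possible final functions $f_{\sigma_j}$. ∎

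**Lemma 3.3** (Search). *Suppose we are given lists $C_1,\dots,C_r$, a set $Y\subseteq\mathbb F_2^m$ defined by affine equations, a threshold $\theta$, and a tolerance $\eta\ge1/\mathrm{poly}$. Let $g:\mathbb R^r\to\mathbb R$ be $1$-Lipschitz in the $\ell_1$ norm and given by a formula in $+,-,\min,\max$ and rational constants. With $m+1$ oracle queries one can do one of the following:*

1. *Return $y\in Y$ such that $g(f_{\rho_1}(y),\dots,f_{\rho_r}(y))\ge\theta-\eta$ for some states $\rho_i\in K(C_i+\eta)$.*
2. *Return $\bot$, in which case no $y\in Y$ and $\rho_i\in K(C_i)$ satisfy $g(f_{\rho_1}(y),\dots,f_{\rho_r}(y))\ge\theta$.*

*Proof.* Let $\mathcal E(Y,s)$ be the statement that some $y\in Y$ and $\rho_i\in K(C_i+s)$ achieve value at least $\theta-s$. Put $\kappa=\eta/(m+1)$. We claim that distinguishing "$\mathcal E(Y,s)$ holds" from "$\mathcal E(Y,s+\kappa)$ fails" is in $\mathsf{QMA}$.

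The prover sends $y$ and numbers $v_i$, meant to be within $\kappa/(4r)$ of $f_{\rho_i}(y)$. The verifier checks that $y\in Y$ and $g(v)\ge\theta-s-\kappa/4$. It then runs the verifier of Fact 2.4, with tolerance $\kappa/(4r)$, for a state on $r$ registers. Register $i$ must satisfy $C_i+s$ and have value within $\kappa/(4r)$ of $v_i$ at $y$.

Completeness is immediate. For soundness, suppose the classical checks pass and the resulting instance of Fact 2.4 is not a NO instance. The marginals of a state meeting the tolerance satisfy $\rho_i\in K(C_i+s+\kappa)$ and $|f_{\rho_i}(y)-v_i|\le\kappa/(2r)$. By the Lipschitz bound, $\mathcal E(Y,s+\kappa)$ holds. This proves the claim.

Now query $(Y,0)$, and return $\bot$ if the answer is no. Otherwise $\mathcal E(Y,\kappa)$ holds. Write $Y_u$ for the strings of $Y$ with prefix $u$. Given $u$ and $s$ such that $\mathcal E(Y_u,s)$ holds, query $(Y_{u0},s)$. The answer yes implies $\mathcal E(Y_{u0},s+\kappa)$. The answer no implies that $\mathcal E(Y_{u0},s)$ fails, so $\mathcal E(Y_{u1},s)$ holds. After $m$ such steps we have $y$ satisfying $\mathcal E(\{y\},\eta)$. ∎

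### 3.2 Isolating a state

**Lemma 3.4** (Isolation). *Let $1/\delta$ be a polynomially bounded positive integer, and set*
$$R:=\lceil d(\delta/16)+\log(1/\delta)\rceil,\qquad \eta:=\delta/(32R).$$
*There is a randomized polynomial-time oracle procedure that, given a list $C$ with $K(C)\ne\emptyset$, outputs "?" with probability at most $\delta$. Otherwise it outputs a list $C'$ such that*

1. *$\emptyset\ne K(C')\subseteq K(C+\delta)$;*
2. *$\|f_\rho-f_\sigma\|_\infty\le\delta$ for all $\rho,\sigma\in K(C'+\eta)$.*

*Proof.* Start with $C^{(0)}=C$. We maintain the invariant $K(C^{(j)}+2j\eta)\ne\emptyset$.

In round $j=0,\dots,R-1$, apply Lemma 3.3 once for each $a\in\frac\delta4\mathbb Z\cap[0,1]$. Use two copies of the list $C^{(j)}+(2j+1)\eta$, tolerance $\eta$, and
$$Y=\{0,1\}^m,\qquad g(v_1,v_2)=\min(v_1-a,\ a-v_2),\qquad\theta=3\delta/8.$$

If every call returns $\bot$, output $C'=C^{(j)}+2j\eta$. Property 1 follows from the invariant and $2j\eta\le\delta/16$. For property 2, suppose $f_\rho(y)-f_\sigma(y)\ge\delta$. Some grid point $a$ is within $\delta/8$ of the midpoint of these two values. For that $a$ we have $g\ge3\delta/8$, contradicting the answer $\bot$.

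Otherwise some call returns a challenge $y$. Since $\eta\le\delta/8$, there are states $\rho,\sigma\in K(C^{(j)}+(2j+2)\eta)$ with
$$f_\rho(y)\ge a+\delta/4,\qquad f_\sigma(y)\le a-\delta/4.$$
Toss a fair coin, and form $C^{(j+1)}$ by adding either $(y,[a+\delta/4,1])$ or $(y,[0,a-\delta/4])$. Both outcomes preserve the invariant. After $R$ tosses, output "?".

To bound the probability of this event, let $\mathcal G_j$ be the set of functions in $\mathcal F_{\delta/16}$ that satisfy $C^{(j)}+\delta/8$. By the invariant and $2j\eta\le\delta/16$, this set is nonempty whenever $C^{(j)}$ is defined. The two candidates for $\mathcal G_{j+1}$ are disjoint subsets of $\mathcal G_j$, because one requires $f(y)\ge a+\delta/8$ and the other $f(y)\le a-\delta/8$.

Put $X_j=|\mathcal G_j|$ if $C^{(j)}$ is defined, and $X_j=0$ otherwise. Then $\mathbb E X_{j+1}\le\frac12\mathbb E X_j$, so
$$\Pr[\text{output “?”}]\le\mathbb E X_R\le2^{d(\delta/16)-R}\le\delta.\qquad∎$$

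### 3.3 $\mathsf{qc}\text{-}\Sigma_2$ is contained in $\mathsf{ZPP}^{\mathsf{QMA}}$

Set $T=40m$ and $\delta=1/(100T)$, and take $\eta$ from Lemma 3.4. After $t\le T$ rounds, the algorithm will hold lists $C_1,\dots,C_t$ produced by that lemma. For the analysis only, fix a state $\rho_i\in K(C_i)$ when $C_i$ is produced. Define
$$\ell(v)=\max(0,\tfrac12-v),\qquad L_t(y)=\sum_{i\le t}\ell(f_{\rho_i}(y)),$$
$$W_t=\sum_y2^{L_t(y)},\qquad\mu_t(y)=2^{L_t(y)}/W_t.$$

Let $\mathrm{Find}_t(Y,\theta)$ be the procedure of Lemma 3.3 with these lists, tolerance $\eta$, and $g(v)=\sum_i\ell(v_i)$. For $t=0$, use one empty list and $g=0$. By property 2 of Lemma 3.4 and $\eta+T\delta\le1$:

- a returned challenge $y\in Y$ has $L_t(y)\ge\theta-1$;
- the answer $\bot$ implies $L_t(y)<\theta$ for all $y\in Y$.

We turn this into a sampler by Valiant–Vazirani hashing [VV86].

**Lemma 3.5** (Sampling). *Put $\Gamma:=32(T+1)(m+1)$. Given $C_1,\dots,C_t$, a polynomial-time oracle procedure returns each $y$ with probability at least $\mu_t(y)/\Gamma$.*

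*Proof.* Choose uniformly $\theta\in\{0,\dots,T\}$, $k\in\{1,\dots,m+1\}$, and an affine map $h:\mathbb F_2^m\to\mathbb F_2^k$. Run $\mathrm{Find}_t(h^{-1}(0),\theta)$.

Fix $y$, and let $U=\{y':L_t(y')\ge\lfloor L_t(y)\rfloor-1\}$. Each element of $U$ has $\mu_t$-mass at least $\mu_t(y)/4$, so $|U|\le4/\mu_t(y)$. With probability $1/((T+1)(m+1))$ we have $\theta=\lfloor L_t(y)\rfloor$ and $2|U|\le2^k<4|U|$. In that case, pairwise independence gives
$$\Pr[U\cap h^{-1}(0)=\{y\}]\ge2^{-k}(1-|U|2^{-k})\ge\frac1{8|U|}\ge\frac{\mu_t(y)}{32}.$$
On this event, $\mathrm{Find}_t$ can return neither $\bot$ nor any challenge other than $y$. ∎

*Proof of Theorem 3.1.* For $t=0,\dots,T-1$, do the following.

1. Run the sampler $20\Gamma\lceil d(1/30)+\log(1/\delta)\rceil$ times. Let $S$ be the set of returned challenges, and let $C=\{(y,[2/3,1]):y\in S\}$.
2. Apply Lemma 3.3 to $C$ with $Y=\{0,1\}^m$, $g=0$, $\theta=0$ and tolerance $\delta$. If it returns $\bot$, **reject**. Otherwise $K(C+\delta)\neq\emptyset$.
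3. Apply Lemma 3.4 to $C+\delta$ to obtain $C_{t+1}$. If it outputs "?", output "?".

Finally, run $\mathrm{Find}_T(\{0,1\}^m,5m)$. **Accept** if it returns $\bot$, and output "?" otherwise. The running time is polynomial.

**Completeness.** Rejection implies $K(C)=\emptyset$. On a YES instance the honest proof lies in $K(C)$, so the algorithm never rejects.

**Soundness.** Acceptance implies $L_T(y)<5m=T/8$ for every $y$. Since $v\ge\frac12-\ell(v)$, the state $\bar\rho=\frac1T\sum_i\rho_i$ satisfies
$$f_{\bar\rho}(y)\ge\frac12-\frac{L_T(y)}T>\frac38>\frac13\qquad\text{for all }y.$$
So the input is not a NO instance.

**Probability of "?".** For $f\in\mathcal F_{1/30}$, let $U_f=\{y:f(y)<0.55\}$. Call round $t$ *good* if $S$ meets every $U_f$ with $\mu_t(U_f)\ge1/20$. Whatever happened earlier, each run of the sampler hits a given such set with probability at least $1/(20\Gamma)$. By a union bound over $f$, a round fails to be good with probability at most $\delta$.

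Consider a good round that produces $C_{t+1}$. On $S$ we have $f_{\rho_{t+1}}\ge2/3-2\delta\ge0.6$. Choose $f\in\mathcal F_{1/30}$ within $1/30$ of $f_{\rho_{t+1}}$. Then $U_f$ misses $S$, so $\mu_t(U_f)<1/20$. Every $y$ with $\ell(f_{\rho_{t+1}}(y))>0$ belongs to $U_f$, and $\ell\le1/2$ on $[0,1]$. Therefore
$$W_{t+1}\le\Bigl(1+\frac{\sqrt2-1}{20}\Bigr)W_t\le2^{1/20}W_t.$$

If all $T$ rounds are good and are completed, then
$$L_T(y)\le\log W_T\le m+T/20=3m<5m-1\qquad\text{for all }y,$$
so the final call returns $\bot$. Hence "?" requires a round that is not good or a failure of Lemma 3.4. This has probability at most $2T\delta=1/50$. ∎

**Corollary 3.6.** *$\mathsf{AllPauliObsCon}$ is $\mathsf{qc}\text{-}\Sigma_2$-complete under zero-error randomized Turing reductions. Moreover, $\mathsf{ZPP}^{\mathsf{qc}\text{-}\Sigma_2}=\mathsf{ZPP}^{\mathsf{QMA}}$, and $\mathsf{CSV}\in\mathsf{BQP}$ if and only if $\mathsf{QMA}=\mathsf{BQP}$ as promise classes.*

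*Proof.* For completeness, pass each query of Theorem 3.1 through the reduction from $\mathsf{QMA}$ to $\mathsf{AllPauliObsCon}$. For the equality, repeating the algorithm answers any $\mathsf{qc}\text{-}\Sigma_2$ query legally in expected polynomial time, including queries outside the promise.

If $\mathsf{QMA}=\mathsf{BQP}$, replace the oracle by an amplified quantum algorithm to get $\mathsf{CSV}\in\mathsf{BQP}$. The converse holds because $\mathsf{CSV}$ is $\mathsf{QMA}$-hard. ∎

## 4 Complexity of All-Pauli Consistency with a Large Gap

**Theorem 4.1.** *For every constant $c>0$, $\mathsf{AllPauliObsCon}$ restricted to $\beta-\alpha\ge c/\log n$ is in $\mathsf{QMA}^{\mathsf{NP}}$. The verifier makes one classical query, after all its measurements.*

The proof rests on the next lemma. Its starting point, that a maximizer of a convex function of Pauli expectations is an eigenvector of the linearization, is familiar from the quadratic case [XSW24].

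**Lemma 4.2** (Commuting cover). *Let $\rho$ be an $n$-qubit state and $0<\varepsilon\le1$. The Pauli strings with $|\operatorname{Tr}(P\rho)|\ge\varepsilon$ can be covered by $\lceil2ne^{1/\varepsilon-1}/\varepsilon\rceil$ commuting sets.*

*Proof.* Define $\varphi(u)=|u|e^{1-1/|u|}$ on $[-1,1]$, with $\varphi(0)=0$. For $u>0$,
$$u\varphi'(u)=\frac{1+u}{u}\varphi(u),\qquad\varphi''(u)=u^{-3}e^{1-1/u}.$$
So $\varphi$ is differentiable, strictly convex and at most $1$.

We show that every nonempty set $\mathcal S$ of the given strings has a commuting subset of size at least $\varphi(\varepsilon)|\mathcal S|$. Removing such subsets $\lceil2n/\varphi(\varepsilon)\rceil$ times leaves at most $4^ne^{-2n}<1$ strings, which proves the lemma.

By convexity, the function $F(\tau)=\sum_{P\in\mathcal S}\varphi(\operatorname{Tr}(P\tau))$ has a pure maximizer $\psi$. It satisfies $F(\psi)\ge F(\rho)\ge\varphi(\varepsilon)|\mathcal S|$. Replace strings by their negatives so that $u_P:=\langle P\rangle_\psi\ge0$. At least $F(\psi)$ strings have $u_P>0$, so it suffices to show that these strings commute.

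Suppose they do not. Among those that anticommute with another of them, choose $Q$ with $u_Q$ largest. Then $u_Q<1$, since in an eigenstate of $Q$ every string anticommuting with $Q$ has expectation zero.

Put $H=\sum_P\varphi'(u_P)P$. Convexity gives $F(\psi')\ge F(\psi)+\langle H\rangle_{\psi'}-\langle H\rangle_\psi$ for every $\psi'$. Hence $\psi$ is a top eigenvector of $H$, say with eigenvalue $\lambda$. Split $H=H_++H_-$ into the terms that commute and anticommute with $Q$, and set $a=\langle H_-\rangle_\psi$.

Now take $\psi'=(I+Q)\psi/\sqrt{2(1+u_Q)}$. In this state, strings anticommuting with $Q$ have expectation zero. The identity $(I+Q)H(I+Q)=2H_++QH+HQ$ gives
$$\langle H_+\rangle_{\psi'}=\langle H\rangle_{\psi'}=\lambda-\frac a{1+u_Q},\qquad\langle H_+\rangle_\psi=\lambda-a.$$
Apply the tangent-line inequality to the commuting terms of $F$. It is strict for $Q$ itself, whose expectation moves from $u_Q$ to $1$. With sums over the $P$ that anticommute with $Q$ and have $u_P>0$, we get
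$$F(\psi')-F(\psi)>\frac{u_Q\,a}{1+u_Q}-\sum_P\varphi(u_P)=\sum_P\varphi(u_P)\Bigl(\frac{u_Q}{1+u_Q}\cdot\frac{1+u_P}{u_P}-1\Bigr).$$
The right side is nonnegative because $u_P\le u_Q$. This contradicts the maximality of $\psi$. ∎

*Proof of Theorem 4.1.* Let $\varepsilon=(\beta-\alpha)/4\le1/2$, and let $r$ be the bound of Lemma 4.2. The gap assumption makes $r$ polynomial in $n$. Let $k\ge\varepsilon^{-2}$ be a sufficiently large polynomial.

The prover sends generators for commuting Pauli groups $G_1,\dots,G_r$, with membership understood up to sign. It also sends $K=(r+2)k$ registers of $n$ qubits each. The verifier checks commutation and permutes the registers uniformly at random. For each $i$, it measures the generators of $G_i$ on $k$ registers. It measures the remaining $k$ pairs of registers qubitwise in the Bell basis.

From the record one can compute in polynomial time the empirical mean $u_{i,P}$ of any $P\in G_i$, and the empirical mean $b_P$ of $P\otimes P$ for any $P$. The verifier accepts if both of the following hold, which one $\mathsf{NP}$ query decides:

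- $|u_{i,P}-y_P|\le\alpha+\varepsilon$ whenever $P\in G_i$;
- $|y_P|\le\alpha+\varepsilon$ and $b_P\le2\varepsilon^2$ whenever $P$ lies in no $G_i$.

**Completeness.** The prover sends copies of a consistent state and the groups generated by the sets of Lemma 4.2. By Hoeffding's inequality, all empirical means are within $\varepsilon^2$ of their expectations, except with probability at most $2(r+1)4^ne^{-k\varepsilon^4/2}\le\varepsilon^2/10$. When they are, the verifier accepts.

**Soundness.** Fix the groups, and suppose the verifier rejects with probability at most $\varepsilon^2$. Let $\rho$ be the average of the $K$ single-register marginals. If $P\in G_i$, then $\mathbb E u_{i,P}=\operatorname{Tr}(P\rho)$, so $|\operatorname{Tr}(P\rho)-y_P|\le\alpha+\varepsilon+2\varepsilon^2$.

If $P$ lies in no $G_i$, then $\mathbb E b_P\le3\varepsilon^2$. Let $\bar P$ be the average of $P$ over the $K$ registers. Then
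$$\operatorname{Tr}(P\rho)^2=\langle\bar P\rangle^2\le\langle\bar P^2\rangle=\frac1K+\Bigl(1-\frac1K\Bigr)\mathbb E b_P\le4\varepsilon^2.$$
In both cases $|\operatorname{Tr}(P\rho)-y_P|\le\alpha+3\varepsilon<\beta$. So on a NO instance every proof is rejected with probability greater than $\varepsilon^2$.

Run $\lceil2/\varepsilon^2\rceil$ copies of the test, require all to accept, and merge their queries into one. The acceptance operator is a tensor power, so the soundness error is at most $e^{-2}$. The completeness error is below $1/3$ by a union bound. ∎

## 5 Faking Classical Shadows Is PSPACE-Complete

**Theorem 5.1.**

1. *For every $L\in\mathsf{PSPACE}$ there is a deterministic polynomial-time map $\xi\mapsto(D,B)$ such that $D$ has exactly one completion $\rho$. This completion is pure and satisfies $\|\rho_B-\mathrm{GHZ}_\pm\|_1\le2^{-|\xi|}$, with sign $-$ if $\xi\in L$ and sign $+$ otherwise.*
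2. *For every fixed $\varepsilon>0$, $\mathsf{Extend}_\varepsilon$ is solvable in polynomial space.*

*Consequently, for fixed $0<\varepsilon<1$, $\mathsf{Extend}_\varepsilon$ has a randomized polynomial-time algorithm with success probability $2/3$ if and only if $\mathsf{BPP}=\mathsf{PSPACE}$. The same holds for quantum algorithms and $\mathsf{BQP}$.*

### 5.1 A signed cycle

We use a theorem of Eppstein [Epp23], which builds on reversible space simulation [LMT00]. For $L\in\mathsf{PSPACE}$, one can compute from $\xi$ in polynomial time a reversible circuit $\pi$ with gates of bounded arity, a string $z_0$, and an integer $T$ in binary, such that a polynomial-time function of $\pi^T(z_0)$ decides whether $\xi\in L$.

A *subcube* is a subset of $\{0,1\}^N$ obtained by fixing some coordinates.

**Lemma 5.2.** *From $\xi$ one can compute in polynomial time the following data: a partition of some $\{0,1\}^N$ into subcubes $Q_e$; for each $e$, a sign $s_e$ and a nonzero string $\delta_e$ supported on the fixed coordinates of $Q_e$; and strings $x_0,x_1$ differing in one coordinate. They have these properties.*

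1. *The map $F$ given by $F(x)=x\oplus\delta_e$ on $Q_e$ permutes $\{0,1\}^N$ in a single cycle.*
2. *There is a function $\sigma:\{0,1\}^N\to\{\pm1\}$ with $\sigma(x_0)=1$ and $\sigma(F(x))=s_e\sigma(x)$ for all $x\in Q_e$.*
3. *$\sigma(x_1)=-1$ if and only if $\xi\in L$.*

*Proof.* Add zero-initialized wires and a reversible circuit $\pi'$ that writes the final answer on an output wire. Let $o(z)$ be the output bit of $\pi'(\pi^T(z))$, so $o(z_0)=1$ exactly when $\xi\in L$. Add one idle wire as the least significant bit of $z$, and set it to $0$ in $z_0$. Let $w$ be the number of wires. Pad both circuits with identities to the same polynomial number $2^c$ of gates.

Choose $p$ with $T<2^p-1$. Use a counter $t=(b,a,i)$ whose fields, from most to least significant, have $1$, $p$ and $c$ bits. For $b=0$, define
$$G_t=\begin{cases}\text{gate }i\text{ of }\pi,&a<T,\\ \text{gate }i\text{ of }\pi',&a=T,\\ \text{the identity},&a>T.\end{cases}$$
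For $b=1$, let $G_t=G_{\bar t}^{-1}$, where $\bar t$ is the bitwise complement of $t$. The second half of the gate sequence thus undoes the first. Set
$$F(t,z)=\begin{cases}(t+1,\ G_t(z)),&t\ne11\cdots1,\\ (0,\ G_t(z)+1\bmod2^w),&t=11\cdots1.\end{cases}$$
One pass of the counter takes $(0,z)$ to $(0,z+1)$. This proves property 1.

Give the step from $(t,z)$ the sign $-1$ if $t=01\cdots1$ and the output bit of $z$ is $1$. Give all other steps the sign $+1$. The signs in the pass from $(0,z)$ multiply to $(-1)^{o(z)}$. Since $o$ ignores the idle bit, the signs around the whole cycle multiply to $1$. Hence $\sigma$ exists. Taking $x_0=(0,z_0)$ and $x_1=(0,z_0+1)$ gives properties 2 and 3.

For the subcubes, use a decision tree that reads:

- all of $b$ and $i$;
- the bits of $a$ from the top, until the comparison of $a$ (or $\bar a$, if $b=1$) with $T$ is decided;
- the bits of $t$ from the bottom, up to its first zero if there is one;
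- the output bit and the bits touched by $G_t$;
- if $t=11\cdots1$, the bits of $z$ from the bottom, up to the first zero of $G_t(z)$ if there is one.

Each of the five stages has polynomially many outcomes, so the tree has polynomially many leaves $Q_e$. A leaf determines the sign of the step and the set of changed bits, all of which have been read. The lowest bit of $t$ always changes, so $\delta_e\ne0$. ∎

### 5.2 The state

We use $3N$ *data* qubits, arranged as three copies, and write $\hat x=(x,x,x)$. Let $\ell_e=3|\delta_e|$, where $|\delta_e|$ is the Hamming weight. List the nonzero positions of $\hat\delta_e$ as $j_{e,1},\dots,j_{e,\ell_e}$, taking the first copy, then the second, then the third. Let $\Delta_{e,i}$ be the indicator string of the first $i$ of these positions.

We also use a *token* qubit for each $(e,i)$ with $1\le i\le\ell_e$, and one more token qubit $\star$. The configuration $(v,u)$ is the basis string with data $u$ in which only token $v$ is on. We write $v=\varnothing$ if no token is on.

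For $x\in Q_e$, the *arc of $x$* is the sequence of configurations
$$(\varnothing,\hat x),\ \ ((e,1),\hat x),\ \ ((e,1),\hat x\oplus\Delta_{e,1}),\ \ ((e,2),\hat x\oplus\Delta_{e,1}),\ \dots,\ ((e,\ell_e),\hat x\oplus\Delta_{e,\ell_e}).$$
Steps alternately advance the token and flip its *active position* $j_{e,i}$. The last data string is $\widehat{F(x)}$, so switching off the last token starts the arc of $F(x)$.

The flipped positions lie over fixed coordinates of $Q_e$. A configuration therefore determines both $x$ and its place in the arc. Hence the arcs join into one simple cycle $\Omega$, of size $|\Omega|=\sum_e(2\ell_e+1)|Q_e|$. Define
$$|C\rangle=\frac1{\sqrt{|\Omega|}}\sum_x\sigma(x)\sum_{\omega\in\mathrm{arc}(x)}|\omega\rangle,\qquad |G\rangle=\frac{|\star,\hat x_0\rangle+\sigma(x_1)|\star,\hat x_1\rangle}{\sqrt2}.$$
Put $\Lambda=2^{|\xi|+1}|\Omega|$ and $\lambda=2\Lambda^2/(|\Omega|+2\Lambda^2)$. Our state is
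$$|\Psi\rangle=\sqrt{1-\lambda}\,|C\rangle+\sqrt\lambda\,|G\rangle.$$

**Lemma 5.3** (Uniqueness). *The only density operator with the two-qubit marginals of $|\Psi\rangle$ is $|\Psi\rangle\langle\Psi|$.*

*Proof.* Let $\rho$ have these marginals. Then $\rho$ and $\Psi$ agree on every sum of one- and two-qubit observables. Write $\Pi_v=|1\rangle\langle1|$ on token qubit $v$.

**1. The support.** Call a configuration *allowed* if it lies in $\Omega\cup\{(\star,\hat x_0),(\star,\hat x_1)\}$. To each $v$ associate a subcube: $Q_e$ for $v=(e,i)$, the set $\{x_0,x_1\}$ for $v=\star$, and the whole cube for $v=\varnothing$. Let $J_v$ be its set of fixed coordinates. Then $(v,u)$ is allowed exactly when:

- (a) every position over $J_v$, except the active position of $v$ if there is one, has the value prescribed by $v$;
- (b) the three copies agree on every coordinate outside $J_v$.

Since $\langle\Pi_v\Pi_{v'}\rangle=0$ for $v\ne v'$, the state $\rho$ is supported on strings with at most one token on. The marginals on one token qubit and one data qubit enforce (a) in the same way.

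For (b), let $E_k$ count the unequal pairs among the three copies of coordinate $k$. This is a diagonal two-local observable. If $k\in J_v$ and (a) holds, then $E_k$ equals a function $E_{k,v}$ of the active bit alone, or a constant if $v=\star$. So
$$E_k-\sum_{v:\,k\in J_v}\Pi_vE_{k,v}$$
is two-local. On a configuration $(v,u)$ satisfying (a), its value is $0$ if $k\in J_v$ and $E_k(u)\ge0$ otherwise. Its expectation in $\Psi$ is zero, which enforces (b). Thus $\rho$ is supported on the span of the allowed configurations.

**2. The cycle.** Consider the two-local observable
$$A=2\Pi_\star+\sum_e\Bigl(X_{(e,1)}+s_eX_{(e,\ell_e)}+\sum_{i<\ell_e}\bigl(|01\rangle\langle10|+|10\rangle\langle01|\bigr)_{(e,i),(e,i+1)}+\sum_{i\le\ell_e}\Pi_{(e,i)}X_{j_{e,i}}\Bigr),$$
compressed to that span.

The string $\hat x\oplus\Delta_{e,i}$ has three equal copies only for $i\in\{0,\ell_e\}$. So $X_{(e,1)}$ and $X_{(e,\ell_e)}$ give exactly the cycle edges at tokenless configurations. Tokens $(e,i)$ and $(e,i+1)$ share exactly the data strings $\hat x\oplus\Delta_{e,i}$ with $x\in Q_e$, so the third term gives the token moves. The last term gives the data flips.

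The compression is therefore $2I$ on the two $\star$ configurations and a signed adjacency matrix of the cycle on $\Omega$. Multiplying the basis vectors in the arc of $x$ by $\sigma(x)$ removes all signs, by Lemma 5.2. The cycle block thus has simple top eigenvalue $2$, with eigenvector $|C\rangle$. Since $\operatorname{Tr}(A\rho)=\langle\Psi|A|\Psi\rangle=2$, the state $\rho$ is supported on
$$\operatorname{span}\{|C\rangle,\ |\star,\hat x_0\rangle,\ |\star,\hat x_1\rangle\}.$$

**3. The relative sign.** On this space, $\Pi_\star$ acts as $I-|C\rangle\langle C|$, and $X_\star$ compresses to $\sqrt{2/|\Omega|}\,(|C\rangle\langle G|+|G\rangle\langle C|)$. Comparing with $\Psi$ gives
$$\langle C|\rho|C\rangle=1-\lambda,\qquad\operatorname{Re}\langle C|\rho|G\rangle=\sqrt{\lambda(1-\lambda)}.$$
Positivity of $\rho$ forces $\langle G|\rho|G\rangle\ge\lambda$. Hence $\langle\Psi|\rho|\Psi\rangle\ge(1-\lambda)^2+2\lambda(1-\lambda)+\lambda^2=1$. ∎

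**Lemma 5.4** (Computing the pair data). *The two-qubit marginals of $|\Psi\rangle$ are rational and can be computed exactly from $\xi$ in polynomial time.*

*Proof.* Give each allowed configuration a *label*: $x$ if it lies in the arc of $x$, and $x_b$ if it is $(\star,\hat x_b)$. Up to the common factor $(|\Omega|+2\Lambda^2)^{-1/2}$, a configuration with label $x$ has amplitude $\sigma(x)$, or $\Lambda\sigma(x)$ if its token is $\star$.

**Claim.** *If two allowed configurations with labels $x,x'$ are at Hamming distance at most two, then $x'\in\{x,F(x),F^{-1}(x)\}$.*

Suppose first that both have the same $v$. Then $x$ and $x'$ agree on $J_v$. A difference outside $J_v$ would appear in all three copies, so $x=x'$.

Otherwise, let $r\in\{1,2\}$ be the number of the two configurations that have a token on. The token qubits contribute $r$ to the distance, so the data differ in at most $2-r$ copies. In a configuration with label $x$, every copy equals $x$ or $F(x)$, with at most one exception, and with none if no token is on. So at most $r$ of the three copies are exceptional in either configuration. Some copy is therefore the same in both and exceptional in neither. Hence $\{x,F(x)\}$ meets $\{x',F(x')\}$, which proves the claim.

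An entry of the marginal on a pair $S$ has the form $\sum_\omega\Psi(\omega)\Psi(\omega\oplus\zeta)$. Here $\zeta$ is a fixed string supported on $S$, and $\omega$ ranges over strings with prescribed values on $S$.

Partition the allowed configurations into polynomially many *cells* of the form $\{(v,\hat x\oplus\Delta):x\in Q\}$. There is one cell with $Q=Q_e$ for each $e$ and each place in the arc, and one singleton cell for each $\star$ configuration. It suffices to evaluate the part of the sum with $\omega$ in a cell $(v,\Delta,Q)$ and $\omega\oplus\zeta$ in a cell $(v',\Delta',Q')$. Say $Q\subseteq Q_e$ and $Q'\subseteq Q_{e'}$.

This part is zero unless $\zeta$ turns $v$ into $v'$ and $\Delta\oplus\Delta'\oplus\zeta_{\mathrm{data}}=\hat\theta$ for some $\theta\in\{0,1\}^N$. In that case the labels satisfy $x'=x\oplus\theta$. The label $x$ ranges over $Q\cap(Q'\oplus\theta)$, subject to the prescribed values on $S$. This set is empty or an explicit subcube, so its size is computable.

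If the set is nonempty, the claim gives $\theta=0$, $\theta=\delta_e$ or $\theta=\delta_{e'}$. The product $\sigma(x)\sigma(x')$ is then constant on the set, equal to $1$, $s_e$ or $s_{e'}$ respectively. Each part is thus a computable integer divided by $|\Omega|+2\Lambda^2$. All these numbers have polynomially many bits. ∎

### 5.3 Proof of Theorem 5.1

**Hardness.** Compute the pair list $D$ of $|\Psi\rangle$ by Lemma 5.4. By Lemma 5.3, its only completion is $\rho=|\Psi\rangle\langle\Psi|$. Let $B$ consist of the three copies of the coordinate where $x_0$ and $x_1$ differ. The marginal of $|G\rangle$ on $B$ is the GHZ state with sign $\sigma(x_1)$, and
$$\bigl\||\Psi\rangle\langle\Psi|-|G\rangle\langle G|\bigr\|_1=2\sqrt{1-\lambda}\le\frac{\sqrt{2|\Omega|}}{\Lambda}\le2^{-|\xi|}.$$
Together with Lemma 5.2, this proves part 1.

**Containment.** We use a theorem of Kamminga and Rudolph [KR25]. Let $\mathcal Q:\mathbb R^N\to\mathbb R^k$ be quadratic, and let $p:\mathbb R^k\to\mathbb R$ have degree $d$, both with integer coefficients of at most $b$ bits. Whether $p\circ\mathcal Q$ has a real root can be decided in parallel time $\mathrm{poly}(\log N,\log d,k,\log b)$ with $b^2(k^2Nd)^{O(k)}$ processors. If $\log N,\log d,k,\log b$ are polynomial and the coefficients are efficiently computable, this is a polynomial-space computation.

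Let $P$ be a Pauli string on $B$, and let $\theta$ be rational. As variables, take the real and imaginary parts of a $2n$-qubit vector $\psi$, representing a purification, and a real number $s$. Require that $\psi$ have norm one, that its first $n$ qubits have pair marginals $D$, and that $\langle\psi|P|\psi\rangle-s^2=\theta$.

These are $O(n^2)$ quadratic equations. By uniqueness, they are solvable exactly when $\operatorname{Tr}(P\rho)\ge\theta$. Clear denominators and let $p$ be the sum of squared residuals. Binary search then approximates every Pauli coefficient of $\rho_B$ in polynomial space, proving part 2.

**Consequences.** On the instances of part 1, suppose $\|M-\rho_B\|_1\le\varepsilon$. Then
$$\bigl|\operatorname{Re}\operatorname{Tr}(X^{\otimes3}M)-\sigma(x_1)\bigr|\le\varepsilon+2^{-|\xi|},$$
which is less than $1$ for all long enough $\xi$. One call to an extension algorithm therefore decides $L$. Conversely, by part 2, each bit of a valid output can be computed by a $\mathsf{PSPACE}$ query. If $\mathsf{PSPACE}$ equals $\mathsf{BPP}$ or $\mathsf{BQP}$, amplifying these queries gives the corresponding algorithm. ∎

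**Remark 5.5.** Suppose one promises in addition that all states matching $D$ to some inverse-polynomial accuracy have nearly the same marginal on $B$. Then the Pauli coefficients of that marginal can be estimated with $\mathsf{QMA}$ queries, by Fact 2.4. So Theorem 5.1 has no noise-tolerant version of this kind unless $\mathsf{PSPACE}\subseteq\mathsf P^{\mathsf{QMA}}$.
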